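\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wt}{\widetilde}

\title{Isogenies of large prime degree between K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symplectic automorphisms of order 2 and 3 give rational maps between K3 surfaces which depend on 11 and 7 moduli. We prove that nothing similar exists in large prime degree, even among maps which are not Galois. There is an absolute constant $p_0$ such that a very general lattice polarized K3 surface of Picard number at most 16 is not dominated by any K3 surface with prime degree $p\geq p_0$, provided that $p$ does not divide its discriminant. The last condition is not needed up to Picard number 9, and the bound 16 is optimal. The proof reduces the map modulo $p$ to a purely inseparable one and studies the associated foliations.
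\end{abstract}
\maketitle

\section{Introduction}

A dominant rational map $f:X\dra Y$ between projective K3 surfaces is called an \emph{isogeny}, after Inose \cite{In}. The basic examples are due to Nikulin \cite{N1}: they are the quotients by a symplectic automorphism. If its order is a prime $p$, then $p=2,3,5,7$, and the surfaces have $11,7,3,1$ moduli respectively. For $p=3$, Garbagnati and Prieto Monta\~nez \cite{GP} computed $f^*$ and $f_*$ and matched the families of sources with the families of targets, extending what was known for $p=2$.

From the point of view of periods, small primes play no distinguished role. An isogeny of degree $p$ gives a Hodge embedding $T_Y(p)\hookrightarrow T_X$ of transcendental lattices. Such embeddings exist for every $p$, in families of dimension up to 19. Which of them come from isogenies is an old problem, see \cite{N2}. The corresponding problem for Hodge isometries and algebraic cycles was solved in \cite{Bu}.

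For isogenies much less is known. Ma \cite{Ma} characterized the K3 surfaces which dominate a Kummer surface. Boissi\`ere, Sarti and Veniani \cite{BSV} compared the rational transcendental lattices of two surfaces related by an isogeny of prime degree. Non-Galois isogenies are obtained by composing quotients in \cite{CG} and \cite{GP}. In the negative direction, \cite{Ch} and \cite{KK} state that a very general polarized K3 surface has no self-isogeny, respectively receives no isogeny, of degree greater than one. The first of these statements is nevertheless listed as an open question in \cite[Problem 8]{JS}, and we use neither. Both concern Picard number one only, and both fail for elliptic K3 surfaces.

We bound the prime degree of an isogeny uniformly in the lattice polarization, with no hypothesis on the Galois group or on the branch curve. A complex projective K3 surface of Picard number $\rho$ is defined over a field of transcendence degree at most $20-\rho$. We call it \emph{generic} if no smaller transcendence degree is possible. Thus the generic surfaces are the very general members of the moduli spaces of lattice polarized K3 surfaces.

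\medskip
{\bf Theorem A} {\it There is a constant $p_0$ with the following property. Let $Y$ be a generic K3 surface of Picard number $\rho\leq 16$, and let $p\geq p_0$ be a prime such that the $p$-part of the discriminant group of $\NS(Y)$ has at most $19-\rho$ generators. Then there is no isogeny of degree $p$ from any K3 surface to $Y$.

The condition on the discriminant group holds for all $p$ if $\rho\leq 9$, and in general it holds if $p^4\nmid\operatorname{disc}\NS(Y)$.}
\medskip

The theorem is false for $\rho=17$, and it is false for non-generic surfaces already when $\rho=2$ (Section \ref{sec:ex}). We do not compute $p_0$. So the primes $5\leq p<p_0$ remain open, as do composite degrees. We deduce Theorem A from a result in positive characteristic.

\medskip
{\bf Theorem B} {\it There is a constant $p_0$ such that, if $X\dra Y$ is a purely inseparable isogeny of degree $p$ over an algebraically closed field of characteristic $p\geq p_0$, then $X$ or $Y$ has one of the following properties:
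\begin{itemize}
\item[a)] its Picard number is at least $17$;
\item[b)] it is defined over $\overline{\F}_p$;
\item[c)] it dominates a K3 surface birational to $(C\times D)/G$, where $G$ is a finite group acting on the curves $C$ and $D$.
\end{itemize}}
\medskip

We call a K3 surface \emph{special} if it satisfies a), b) or c). The closest earlier result is Matsumoto's study \cite{M2} of quotients of K3 surfaces with rational double points by $\mu_p$ and $\alpha_p$, that is, by global vector fields. In Theorem B the vector field may have arbitrary poles.

In Section \ref{sec:fol} we attach to an inseparable isogeny a foliation on each of the two surfaces, and we bound the resolution of their degenerate singularities independently of $p$. In Section \ref{sec:van} we show that these foliations have no first cohomology unless the surfaces are special. In Section \ref{sec:def} this vanishing is used to prove Theorem B. Section \ref{sec:ord} shows that surfaces with the largest possible number of moduli are not special. In Section \ref{sec:red} we choose a place at which a complex isogeny becomes inseparable, and we prove Theorem A. This last step is modelled on Kronecker's congruence for modular curves. Degenerations to inseparable covers were used for other purposes by Koll\'ar \cite{Ko}.

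\medskip
{\bf Notation:} $\Theta_Z$ is the tangent sheaf of $Z$, and $Z^{(p)}$ is the Frobenius twist. A rational number is \emph{bounded} if its numerator and denominator are bounded by an absolute constant. The lattice $T(p)$ is $T$ with the form multiplied by $p$, and $E_8$ is negative definite.

\section{The foliations associated to an inseparable isogeny}\label{sec:fol}

\subsection{Foliations on surfaces}
We recall some standard facts, see \cite{Br}, \cite{Ek}, \cite{RS}. Let $Z$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $0$ or $p\geq5$. A foliation is a saturated invertible subsheaf $\cF\subset\Theta_Z$, and $K_\cF=-c_1(\cF)$. Its singular points are the zeros of a local generator $\delta$. A singular point is \emph{nondegenerate} if the linear part of $\delta$ is invertible. If all the singular points are nondegenerate, their number is
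\begin{equation}\label{eq:count}
s=c_2(Z)-K_ZK_\cF+K_\cF^2 .
\end{equation}
An irreducible curve $C$ which is not invariant satisfies $(K_\cF+C)C\geq0$. If $C$ is smooth, equality means that it is everywhere transversal to $\cF$.

Let $C$ be an irreducible invariant curve which meets only nondegenerate singular points. In characteristic $p$ assume that $C$ has at most nodes and ordinary cusps. The singular points of $C$ are then singular for $\cF$. The field $\delta$ lifts to the normalization $\wt C$, with a simple zero at each branch through a singular point of $\cF$. If $B$ is the set of these branches, then
\begin{equation}\label{eq:CS}
K_\cF C=2g(\wt C)-2+\#B,\qquad C^2=\sum_{b\in B}\mathrm{CS}(b)\ \text{ in }k .
\end{equation}
The second equality is the Camacho--Sad formula. It is the residue theorem for the connection induced by $\cF$ on $\cO(C)|_{\wt C}$, so it holds in any characteristic. At a smooth point of $C$ the index $\mathrm{CS}$ is the normal eigenvalue of $\delta$ divided by the tangent one. At a unibranch singular point it is a positive integer, equal to $6$ for an ordinary cusp.

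When a singular point is blown up, $K_\cF$ is replaced by its pull-back minus $lE$. We call $l$ the \emph{weight} of the exceptional curve $E$. If $\delta$ vanishes to order $\nu$, then $l=\nu-1$ if $E$ is invariant, and $l=\nu$ otherwise. In the first case the new generator has $l+2$ zeros on $E$, counted with multiplicity. On a smooth invariant curve through the centre, the order of vanishing drops by $l$.

Suppose that $\cF$ is $p$-closed, that is, $\delta^p=h\delta$. If the linear part at a singular point is not nilpotent, then $h$ is a unit and $\delta(h)=0$. \'Etale locally we can then rescale so that $\delta^p=\delta$, and diagonalize:
\begin{equation}\label{eq:normal}
\delta=x\partial_x+\lambda y\partial_y,\qquad \lambda\in\F_p^*.
\end{equation}
So a singular point is either nondegenerate or has nilpotent (possibly zero) linear part. The quotient of \eqref{eq:normal} is the toric singularity $\frac1p(1,\lambda)$. The point is \emph{radial} if $\lambda=1$. By Giraud's theorem (\cite{Gi}, see also \cite{Po}), some sequence of blow-ups makes all the singular points nondegenerate. Hence the process of blowing up only degenerate points stops. We call its result the \emph{good model}. It is dominated by every sequence of blow-ups after which all the singular points are nondegenerate.

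\subsection{The surfaces $Z$ and $W$}\label{subsec:ZW}
Let $X\dra Y$ be a purely inseparable isogeny of degree $p$. The inclusions $k(X)\supset k(Y)\supset k(X)^p$ give a second one, $Y\dra X^{(p)}$. Since $b_2-\rho$ does not increase under dominant rational maps, $\rho(X)=\rho(Y)$.

Let $\cF$ on $X$ and $\cG$ on $Y$ be the $p$-closed foliations whose fields of constants are $k(Y)$ and $k(X)^p$. We use the same letters on all birational models. Let $\sigma:Z\to X$ and $Z'\to Y$ be their good models. Let $\pi:Z\to W=Z/\cF$ be the quotient and $\wt W\to W$ its minimal resolution. Then $\wt W$ is a blow-up of $Y$. Put
$$L=K_\cF\ \text{ on }Z,\qquad N=\sigma_*L .$$
The canonical bundle formula of \cite{RS} reads
\begin{equation}\label{eq:can}
\pi^*K_W=K_Z+(p-1)L .
\end{equation}
As $K_W$ is effective, so is $(p-1)N$.

\begin{proposition}\label{prop:bound}
Let $p\geq61$. Then $\sigma$ consists of at most $576$ blow-ups, each of weight at most $25$. Moreover $L^2\geq-24$, and $LE>0$ for every $(-1)$-curve $E\subset Z$.
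\end{proposition}
\begin{proof}
Let $l_1,\dots,l_m$ be the weights, and let $m_j$ be the number of weights equal to $j$. Put $e=\sum_{l_i\geq1}(l_i-1)$. Since only degenerate points are blown up, the curves of weight 0 or 1 are invariant.

\emph{Curves of weight $0$.} Such a curve $E_1$ comes from a nonzero nilpotent linear part. It contains a single singular point, where the vanishing order along $E_1$ is 2. This point is degenerate, so it is blown up, giving a curve $E_2$. If $E_2$ has weight 0, its singular point is $E_1\cap E_2$. The linear part there is nilpotent and diagonal, hence zero, so the next weight is positive. In either case the first positive weight is 1. Indeed it is at most 2, and if it were 2 then $E_1$ would end with no singular point and with $E_1^2\in\{-2,-3\}$, against \eqref{eq:CS}.

Thus on $Z$ each curve of weight 0 has square $-2$ or $-3$ and contains exactly one singular point. We call this point a \emph{tip}. It has $\lambda=-2$ or $-3$, and it lies on a curve of weight 1. A curve of weight 1 contains at most two tips, and its indices at these add up to $-\theta$ with $\theta\in\{0,\frac12,\frac56\}$. In particular $m_0\leq2m_1$. Every $(-1)$-curve of $Z$ is exceptional over $X$, and its degree with respect to $L$ is its weight, which is therefore positive.

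\emph{Curves of weight $1$.} Such a curve $E$ starts with three zeros, and each centre on it is a multiple zero. So at most two blow-ups on $E$ have positive weight, and each is preceded by at most two of weight 0. Hence $-7\leq E^2\leq-1$ on $Z$. Suppose that all the singular points on $E$ are tips or radial, with $j\leq3$ radial ones. By \eqref{eq:CS}, $p$ divides $6(j-\theta-E^2)$. This is an integer between 1 and 60, a contradiction.

Let $r$ be the number of radial points of $Z$, and $s'$ the number of singular points which are neither radial nor tips. A point lies on at most two exceptional curves, so we have shown that $m_1\leq2s'$.

\emph{The inequality.} We have $c_2(Z)=24+m$, $K_ZL=\sum l_i$ and $s=r+s'+m_0$. So \eqref{eq:count} gives
\begin{equation}\label{eq:L2}
L^2=r+s'+e-24 .
\end{equation}
Since $m\leq3\sum l_i$, formula \eqref{eq:can} gives
$$pK_W^2=-m+2(p-1)\textstyle\sum l_i+(p-1)^2L^2\geq(p-1)^2L^2 .$$
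For a singular point $w\in W$, resolved by a chain of curves of squares $-b_i$, put $\beta_w=\sum(b_i-2)$. The discrepancies lie in $(-1,0]$ and $K_{\wt W}^2\leq0$, so $K_W^2\leq\sum\beta_w$.

At a radial point $\beta_w=p-2$. At a tip the continued fractions of $p/(p-2)$ and $p/(p-3)$ give $\beta_w\leq2$. At the other points the chain has length at least two. Its determinant would be at least 3 if all the $b_i$ were 2, and it grows by at least 2 when some $b_i$ grows by 1. As it equals $p$, we get $\beta_w\leq(p-3)/2$. Using $m_0\leq4s'$ we obtain
$$L^2\leq r+\frac{s'}2+\frac{2p\,m_0}{(p-1)^2}\leq r+\frac{3s'}4 .$$
By \eqref{eq:L2}, $s'/4+e\leq24$. Hence $l_i\leq25$ and $m\leq6s'+e\leq576$.
\end{proof}

The number $r$ is not bounded by this argument, and so neither is $L^2$.

\section{The first cohomology group of the foliation}\label{sec:van}

A triple $(X,\cF,Z)$ is \emph{admissible} if $X$ is a K3 surface, $\sigma:Z\to X$ is a sequence of blow-ups of singular points of a foliation $\cF$, all the singular points on $Z$ are nondegenerate, and the conclusions of Proposition \ref{prop:bound} hold. Here we allow characteristic 0, and $\cF$ need not be $p$-closed.

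\subsection{The Zariski decomposition of $L$}
The next proof follows McQuillan's description of the negative part of $K_\cF$ (\cite{McQ}, \cite[Chapter 8]{Br}). In characteristic $p$ the Camacho--Sad formula is only a congruence, so we must check that all the numbers involved are bounded.

\begin{lemma}\label{lem:zar}
There are constants $c_1>0$ and $p_1$ with the following property. Let $(X,\cF,Z)$ be admissible, with $L$ big. Assume that the characteristic is $0$, or that $p\geq p_1$ and $L^2\geq c_1$. Then all the coefficients of the negative part $\Gamma_0$ of $L$ are less than $1$.
\end{lemma}
\begin{proof}
In characteristic 0 call every curve \emph{small}. In characteristic $p$ call a curve small if it is exceptional over $X$ or its image in $X$ has arithmetic genus at most 1. In this case a small curve has at most one node or cusp, and its square is bounded. The Picard number of $Z$ is bounded too. So the intersection matrices of negative definite configurations of small curves are bounded.

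A \emph{string} is a chain $C_1,\dots,C_t$ of small, smooth, rational, invariant components of $\Gamma_0$ with $C_i^2\leq-2$, $LC_1=-1$, and $LC_i=0$ for $i>1$. By \eqref{eq:CS} its singular points are the points $z_i=C_i\cap C_{i+1}$ and one more point $z_t\in C_t$. The index of $C_i$ at $z_i$ is $-d_i/d_{i-1}$, where $d_i$ is the absolute determinant of $C_1,\dots,C_i$ and $d_0=1$. Let $(g_{ij})$ be the inverse of the matrix $(-C_iC_j)$. Its entries are positive, and
$$g_{1j}<1,\qquad g_{1j}\leq g_{jj},\qquad g_{1t}=1/d_t\leq1/2,\qquad g_{tt}=d_{t-1}/d_t .$$

Choose disjoint strings with the largest total number of components. Let $\Gamma$ be the sum of the corresponding divisors $\sum_jg_{1j}C_j$. Then $L-\Gamma$ and $\Gamma_0-\Gamma$ are orthogonal to the strings, so $\Gamma\leq\Gamma_0$ by negative definiteness. Suppose that $\Gamma\neq\Gamma_0$. Then some component $C$ of $\Gamma_0$, not in the strings, satisfies
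\begin{equation}\label{eq:neg}
(L-\Gamma)C=(\Gamma_0-\Gamma)C<0 .
\end{equation}

\emph{The curve $C$ is small.} Write $L-\Gamma=\sigma^*M-\sum\mu_i\mathcal E_i$, where the $\mathcal E_i$ are the total transforms of the exceptional curves. In characteristic $p$ the $\mu_i$ are bounded. The class $M$ is big, and $M^2\geq(L-\Gamma)^2\geq L^2$. Suppose that $\sigma(C)$ has square $a\geq2$ and multiplicities $n_i$. Then $\sum n_i(n_i-1)\leq a+2$, so $\sum n_i^2\leq(m+4)a$. The Hodge index theorem gives
$$(L-\Gamma)C\geq\sqrt{c_1a}-\sqrt{(m+4)\,a\textstyle\sum\mu_i^2},$$
which is positive if $c_1$ is large. This contradicts \eqref{eq:neg}.

Let $C^*$ be the projection of $C$ orthogonal to the strings. Then $(C^*)^2<0$, and this number is bounded in characteristic $p$. The inequalities $g_{1j}\leq g_{jj}$ give $\Gamma C\leq(C^*)^2-C^2$. If $C$ were not invariant we would have $LC\geq-C^2$, and so $(L-\Gamma)C\geq-(C^*)^2>0$. Hence $C$ is invariant.

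\emph{The curve $C$ meets a string only at $z_t$, with one transversal branch.} Two distinct invariant curves can meet at a regular point only with multiplicity divisible by $p$, which is excluded. At $z_i$ the ratio of the eigenvalues is a negative rational number. In characteristic 0 such a point has exactly two separatrices, which are smooth and transversal. In characteristic $p$, two smooth invariant branches with contact $a\geq2$ force the ratio to be $a^{\pm1}$. An invariant cusp forces $(3/2)^{\pm1}$, and three transversal branches force $1$. All these numbers are bounded and positive, so these cases do not occur if $p_1$ is large.

Let $u$ be the number of branches of $C$ through singular points of $\cF$ outside the strings. By \eqref{eq:CS},
$$(L-\Gamma)C=2g(\wt C)-2+u+\sum(1-1/d_t),$$
where the sum is over the strings which meet $C$. So $C$ is rational, and either $u=0$, or $u=1$ and $C$ meets at most one string.

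Suppose that $u=1$ and $C$ is smooth. Then $LC\leq0$, so $C^2\leq-2$. Thus $C$ starts a new string or extends an old one, against maximality. In the remaining cases $u=0$, or $C$ has one unibranch singular point. The index of $C$ at $z_t$ is $-g_{tt}$. So by \eqref{eq:CS} the number $(C^*)^2=C^2+\sum g_{tt}$ is equal in $k$ to a nonnegative integer, which is $0$ or $6$ in characteristic $p$. This is impossible, since $(C^*)^2$ is negative, and bounded in characteristic $p$.
\end{proof}

\begin{corollary}\label{cor:van}
Under the hypotheses of Lemma \ref{lem:zar}, $H^1(Z,\cF)=0$.
\end{corollary}
\begin{proof}
Write $L=P+\Gamma_0$, so that $L=\lceil P\rceil$ with $P$ nef and big. In characteristic 0 we apply the Kawamata--Viehweg theorem.

In characteristic $p$ we use Mumford's argument with Bogomolov's theorem. That theorem says that a bundle $V$ of rank two with $c_1^2>4c_2$ has a saturated invertible subsheaf $A$ with $2A-c_1(V)$ big. It holds on surfaces of Kodaira dimension 0 in any characteristic \cite{SB}. Apply it to a nonsplit extension $0\to\cO\to V\to\cO(L)\to0$. Then $A$ is big, so it maps nontrivially to $\cO(L)$. Hence $A=L-D$ with $D>0$. On each component $C$ of $D$ there is a nonzero map $A|_C\to\cO_C$, so $AC\leq0$. As $A$ is big, the support of $D$ is negative definite.

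Write $\Gamma_0-D=\Gamma^+-\Gamma^-$, with $\Gamma^\pm$ effective and without common components. By Lemma \ref{lem:zar}, $\Gamma^-$ has the same support as $D$. Then
$$0\geq A\Gamma^-=P\Gamma^-+\Gamma^+\Gamma^--(\Gamma^-)^2>0,$$
a contradiction.
\end{proof}

\subsection{The remaining cases}

\begin{proposition}\label{prop:dich}
There is a constant $p_0$ such that, in the situation of Section \ref{subsec:ZW} with $p\geq p_0$, either $X$ is special or $H^1(Z,\cF)=0$.
\end{proposition}
\begin{proof}
Let $N=P+R$ be the Zariski decomposition on $X$. The support of $R$ is an $ADE$ configuration of rank at most 21.

\emph{Case 1: $P=0$.} The sheaf $\cF$ is torsion on $X\setminus R$. Its order divides the determinant of the configuration, so it is prime to $p$. Contract $R$ and take the associated cyclic cover. This is a surface with rational double points, trivial dualizing sheaf and a nonzero vector field. Its minimal resolution is a K3 or an abelian surface. In the first case the double points have rank at most 21, so for $p>23$ the vector field lifts to the resolution \cite{Wa}. But K3 surfaces have no vector fields \cite{RS}. Hence $X$ is dominated by an abelian surface, and $\rho(X)\geq17$.

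\emph{Case 2: $P\neq0$ and $P^2=0$.} There is an elliptic fibration $t:X\to\mathbb P^1$ whose fibre $F$ satisfies $NF=0$. Its $j$-invariant has degree at most $24<p$. If the general fibre is not invariant, it is transversal to $\cF$. The Kodaira--Spencer map then vanishes, so $j$ is constant.

If the general fibre is invariant, then $k(Y)=k(t)\,k(X)^p$. This is the function field of a smooth curve of genus one over $k(t)$ with invariant $j^p$. By adjunction this pencil has no base points on $Y$. So $p\deg j\leq24$, and $j$ is again constant.

In both cases $X$ dominates its Jacobian surface, which is a K3 surface birational to $(C\times E)/G$ with $E$ an elliptic curve.

\emph{Case 3: $N$ is big.} If $L^2\geq c_1$, then $L$ is big and Corollary \ref{cor:van} applies. So assume that $L^2<c_1$. By Proposition \ref{prop:bound}, $N^2$ is bounded. Every smooth rational curve $C\subset X$ satisfies $NC\geq-2$, whether it is invariant or not. Hence the coefficients of $R$ are bounded. So, for a bounded $a$, the class $H=aP$ is a quasi-polarization of bounded degree, and $aN-H$ is effective.

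Quasi-polarized K3 surfaces of given degree form a stack of finite type over $\Z$ \cite{Mau}. Since $NH$ and $N^2$ are bounded, the line bundles $N$ form a bounded family. So do the sections of $\Theta_X(N)$ and the sequences of blow-ups $\sigma$. Consequently there is a scheme $S$ of finite type over $\Z$ with a family of admissible triples with $N$ big and $H^1(Z,\cF)\neq0$, which contains all the triples still to be considered.

Take an irreducible closed subset of $S$ whose generic point has characteristic 0, and view its geometric generic fibre over $\C$. By Corollary \ref{cor:van}, $L$ is not big. So the foliation is not of general type. By the classification of McQuillan, Brunella and Mendes \cite[Chapters 6--9]{Br}, such a foliation on a non-uniruled surface is birational to one of the following:
\begin{itemize}
\item an elliptic fibration, or a foliation transversal to the general fibre of one;
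\item a finite quotient of a linear foliation on an abelian surface;
\item an isotrivial fibration of genus at least two;
\item a Hilbert modular foliation, on the quotient of the bidisc by an irreducible lattice.
\end{itemize}
The first type is excluded because $N$ is big. In the second $\rho(X)\geq17$. In the third $X$ is birational to some $(C\times D)/G$. In the fourth $X$ is defined over $\overline\Q$. Indeed this type is characterized by its foliated Kodaira dimension $-\infty$, so it is stable under $\operatorname{Aut}(\C)$, and there are only countably many irreducible lattices up to conjugacy.

Each of these three conclusions spreads out. So the fibres of positive characteristic over a dense open subset are special. By Noetherian induction, outside a finite set of characteristics all the fibres over $S$ of positive characteristic are special.
\end{proof}

\section{Relations between the deformations of the two foliated surfaces}\label{sec:def}

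We keep the notation of Section \ref{subsec:ZW}. Every statement about the pair $(Z,Z')$ also applies to the pair $(Z',Z^{(p)})$.

\begin{lemma}\label{lem:comp}
The surface $\wt W$ is obtained from $Z'$ by successively blowing up nondegenerate singular points of $\cG$.
\end{lemma}
\begin{proof}
On the smooth locus of $W$ the foliation $\cG$ is regular. Over a point \eqref{eq:normal} it is defined by the torus-invariant field $x\partial_x$. So its singular points on $\wt W$ are nondegenerate, and $\wt W\to Z'$ is a morphism. In the same way the minimal resolution $\wt W'$ of $W'=Z'/\cG$ dominates $Z^{(p)}$. We identify the divisorial valuations of $k(X)$, $k(Y)$ and $k(X)^p$.

We first show that an exceptional curve of $\wt W'\to W'$ is extracted from $Z'$ by blowing up only singular points of $\cG$. Write $\cG$ in the form \eqref{eq:normal}. The toric divisor with coprime weights $(a,b)$ is non-invariant exactly when $(a,b)$ lies in the semigroup
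$$\{(a,b)\in\Z_{\geq0}^2:\ b\equiv\lambda a \bmod p\}.$$
The exceptional curves correspond to the irreducible elements of this semigroup with $0<a,b<p$, and these have coprime entries. The divisors extracted before $(a,b)$ have componentwise smaller weights. By irreducibility they are not in the semigroup, so they are invariant. Thus every centre is a crossing of two invariant curves, hence a singular point.

Now suppose that $\wt W\to Z'$ involves the blow-up of a regular point. Let $E\subset\wt W$ be a $(-1)$-curve over that point. It is not contracted in $W$, so it corresponds to a curve of $Z$, and hence to a curve of $\wt W'$. That curve is exceptional over $W'$, because $E$ is exceptional over $Z'$. This contradicts the previous paragraph.
\end{proof}

Let $K\subset k$ be a separably closed field over which $(Z,\cF)$ is defined. The singular scheme of $\cF$ is \'etale, and so is the Hilbert scheme at a $(-1)$-curve. Therefore the normal forms \eqref{eq:normal}, the surfaces $W,\wt W,Z'$ and the foliation $\cG$ are defined over $K$. In the next lemma all surfaces are taken over $K$.

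\begin{lemma}\label{lem:lift}
Let $\xi'$ be a derivation of $\cO_{Z'}$ which extends a derivation $\xi$ of $K$ and kills $K(Z)^p$. If $H^1(Z,\cF)=0$, then $\xi'$ extends to a derivation of $\cO_Z$. Any such extension preserves $\cF$.
\end{lemma}
\begin{proof}
The derivation $\xi'$ preserves the field of constants $K\cdot K(Z)^p$ of $\cG$. So it preserves $\cG$ and the ideal of its singular scheme, which is reduced. By Lemma \ref{lem:comp}, $\xi'$ is regular on $\wt W$, and hence on $W$. On an exceptional curve of $\wt W\to W$ it induces a section of the normal bundle, which must vanish. So $\xi'$ preserves the maximal ideal of each singular point of $W$.

We show that $\xi'$ extends to $Z$ \'etale locally. At a regular point of $\cF$ we have $\cO_Z=\cO_W[x]/(x^p-a)$ with $\xi'(a)=0$, and we send $x$ to $0$.

At a point \eqref{eq:normal}, let $\partial$ be the extension of $\xi$ with $\partial x=\partial y=0$. It preserves $\cO_W$, and $\xi'-\partial$ kills $K$ and all $p$-th powers. So on $\cO_W$ we have
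$$\xi'-\partial=\varphi\,x\partial_x=-\lambda\varphi\,y\partial_y$$
for a rational function $\varphi$ on $W$. Applying this to the invariant monomials $xy^j$ and $x^iy$ with $0<i,j<p$, we see that $\psi=xy\varphi$ is regular on $Z$. Moreover $\delta\psi=(1+\lambda)\psi$. If $\psi$ were a unit, then $\lambda=-1$, so $xy\in\cO_W$, and $\xi'(xy)=\psi$ would not lie in the maximal ideal. Hence $\psi=xA+yB$ with $A,B$ regular, and $\partial+B\partial_x-\lambda A\partial_y$ extends $\xi'$.

The local extensions form a torsor under $\cF$, so a global one exists. It preserves the field of constants $K(Z')$ of $\cF$, and therefore $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that neither surface is special. By Proposition \ref{prop:dich},
$$H^1(Z,\cF)=H^1(Z',\cG)=0 .$$
Polarized foliated surfaces without vector fields form a Deligne--Mumford stack, locally of finite type over $\F_p$. Lift $(Z,\cF)$, with any polarization, to an \'etale chart. Let $K\subset k$ be the separable closure of the residue field of this point. A nonzero derivation of $K$ is a nonzero tangent vector to the stack. So it does not lift to a derivation of $\cO_Z$ preserving $\cF$. (The polarization plays no role, because $H^1(Z,\cO_Z)=0$.)

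On the other hand, every derivation $\xi$ of $K$ lifts to $Z^{(p)}=Z\otimes_{K,\mathrm{Frob}}K$ as $1\otimes\xi$, and this lift kills $K(Z)^p$. Lemma \ref{lem:lift} for the pair $(Z',Z^{(p)})$ extends it to $Z'$. The same lemma for $(Z,Z')$ extends it to a derivation of $\cO_Z$ which preserves $\cF$. Hence $K$ has no nonzero derivation, that is, $K=\overline\F_p$. Then $X$ is special, a contradiction.
\end{proof}

\section{Families of ordinary K3 surfaces}\label{sec:ord}

In characteristic $p$, the number of \emph{moduli} of a surface, or of a pair of surfaces, is the least transcendence degree of a field of definition.

\begin{proposition}\label{prop:ord}
Let $p\geq5$ and $n\geq4$. Let $X\dra Y$ be a purely inseparable isogeny of degree $p$ between ordinary K3 surfaces. If $\rho(X)\geq20-n$ and the pair $(X,Y)$ has $n$ moduli, then neither surface is special.
\end{proposition}
\begin{proof}
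Spread out the surfaces, their divisor classes and the finitely many correspondences used below over a smooth variety over $\overline\F_p$. Let $(A,\mathfrak m)$ be the completed local ring at a general closed point $b$. Let $\Lambda_X\simeq\Z_p^{20}$ be the part of $H^2_{\rm cris}(X_b)$ on which Frobenius acts as $p$. Let $T(X)$ be the orthogonal complement of $\NS(X)$ in $H^2_{\rm cris}(X_b)[1/p]$. Its slopes are $0$ and $2$, once each, and $1$ with multiplicity $20-\rho(X)$.

We recall the theory of canonical coordinates \cite{DI}. The deformation space of $X_b$ is the formal torus with character group $\Lambda_X$. So our family gives a homomorphism $q_X:\Lambda_X\to1+\mathfrak m$, which is trivial on $\NS(X)$. On a formally smooth lift of $A$, the part of slope at most $1$ of the crystal is generated by sections $a$ and $b_\beta$, for $\beta\in\Lambda_X$, with
$$\nabla a=0,\qquad\nabla b_\beta=d\log q_X(\beta)\otimes a .$$
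Here the $q_X(\beta)$ are lifted with constant term 1.

Let $\gamma$ be a correspondence from $Y$ to $X$, and let $c(\gamma)\in\Z_p$ be its action on the parts of slope 0. We claim that
\begin{equation}\label{eq:q}
q_X(\gamma\beta)=q_Y(\beta)^{c(\gamma)}\qquad\text{for }\beta\in\Lambda_Y .
\end{equation}
Indeed $\gamma$ is horizontal and $\gamma b_\beta=b_{\gamma\beta}+ga$, with $g$ an integral power series. So on the lift the ratio of the two sides is $\exp(g(0)-g)$. Its $p$-th power is $1$ modulo $p$, and $A$ is reduced. The same formula holds for correspondences from $X$ to $X$.

The isogeny induces an isomorphism $T(Y)\simeq T(X)$. By \eqref{eq:q}, the torsion-free $\Z_p$-modules $q_X(\Lambda_X)$ and $q_Y(\Lambda_Y)$ are commensurable. If $n'$ is their rank, the deformation of the pair factors through a formal torus of dimension $n'$. As $b$ is general,
$$n\leq n'\leq20-\rho(X)\leq n .$$
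Hence $\rho(X)=\rho(Y)=20-n\leq16$ and neither family is constant. This excludes a) and b). It also shows that $q_X$ is injective on $\Lambda_X\cap T(X)$.

By \eqref{eq:q}, a correspondence $\gamma$ from $X$ to $X$ therefore acts as $c(\gamma)$ on the slope 1 part of $T(X)$. Its transpose acts there as $c(\gamma^t)$, so $c(\gamma^t)=c(\gamma)$. By duality $\gamma$ acts as $c(\gamma^t)$ on the part of slope 2. Thus every correspondence acts on $T(X)$ as a scalar.

Suppose that $X$ or $Y$ satisfies c). Then $X$ dominates a K3 surface $S$ birational to $(C\times D)/G$. The image of $T(S)$ in $T(X)$ is the image of a correspondence, so it is all of $T(X)$. After extending scalars to $\overline\Q_p$ we have
$$T(X)\oplus(\text{divisor classes})=\bigl(H^1(C_b)\otimes H^1(D_b)\bigr)^G=\bigoplus_\chi V_\chi\otimes V'_\chi .$$
Here $\chi$ runs over the irreducible representations of $G$, and $V_\chi$, $V'_\chi$ are the multiplicity spaces of $\chi$ in $H^1(C_b)$ and of $\chi^\vee$ in $H^1(D_b)$. The projectors onto the summands are linear combinations of correspondences. So $T(X)$ lies in a single summand $V\otimes V'$.

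This summand has slopes $0$ and $2$ once each, and all its other slopes are 1. The slopes of $V$ and $V'$ lie in $[0,1]$. So each of them has slopes $0$ and $1$ once, and no other slope. Hence $\dim T(X)\leq4$, whereas $\dim T(X)=n+2\geq6$.
\end{proof}

\section{The reduction of an isogeny modulo its degree}\label{sec:red}

Let $\cY$ be a smooth proper model of a K3 surface $Y$ over a complete discrete valuation ring $R$ of mixed characteristic with algebraically closed residue field. Assume that the special fibre $Y_0$ is ordinary. Let $\mathbf C$ be the completed algebraic closure of the fraction field. We use two facts.

(i) The group $H^2_{\text{\'et}}(\cY,\Z_p)=H^2_{\text{\'et}}(Y_0,\Z_p)$ is free of rank one. A generator maps to a generator of $H^2(\cY,\cO)$, by the Artin--Schreier sequence. It also maps to a primitive class in $H^2_{\text{\'et}}(Y_{\mathbf C},\Z_p)$. Indeed, by \cite[Section 9]{BK}, the first sheaf of vanishing cycles modulo $p$ has the same global sections as $\Omega^1_{Y_0,\log}$, which has none.

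(ii) The Hodge--Tate filtration \cite{Sch} gives an injection
$$H^2(Y_{\mathbf C},\cO)\hookrightarrow H^2(Y_{\mathbf C},\widehat\cO)=H^2_{\text{\'et}}(Y_{\mathbf C},\Z_p)\otimes\mathbf C ,$$
compatible with pull-backs and cup products. It identifies the two images in (i), since both come from the natural map of sheaves $\Z_p\to\widehat\cO$. In particular the class in (i) is isotropic and orthogonal to all divisor classes.

\begin{proposition}\label{prop:red}
Let $f:X\dra Y$ be a complex isogeny of prime degree $p\geq5$. Assume that $Y$ is generic of Picard number $\rho=20-n$ and satisfies the condition of Theorem A on the discriminant group. Then there is a purely inseparable isogeny of degree $p$ between ordinary K3 surfaces in characteristic $p$, such that the pair has $n$ moduli and the Picard number is at least $20-n$.
\end{proposition}
\begin{proof}
\emph{Step 1: a member of Picard number $20$.} Spread out the polarized surfaces, their divisor classes and a resolution of $f$ over a smooth irreducible variety $M$ over $\overline\Q$. As $Y$ is generic, the period map to the $n$-dimensional period domain of $T_Y$ has rank $n$. Replacing $M$ by a subvariety, we may assume that this map is \'etale.

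By hypothesis $T_Y\otimes\Z_p$ contains a unimodular lattice of rank three. The associated conic has $p+1$ points over $\F_p$. They lift to isotropic vectors, and the product of any two of these is a unit. If $f^*v$ and $f^*v'$ are both divisible by $p$, then $p\,(v\cdot v')\equiv0\bmod p^2$. So $f^*v$ is primitive for all but at most one of our vectors.

Hence there are hyperbolic planes in $T_Y\otimes\Q_p$ in which every primitive isotropic vector has primitive pull-back. They form an open subset of the $p$-adic Grassmannian. The periods of the members of our family fill an open subset of the real Grassmannian. By weak approximation there is a rational plane $\Pi$ in both subsets. It is the period of a point $s\in M$. The surfaces $X_s$ and $Y_s$ have Picard number 20, so $s\in M(\overline\Q)$. The prime $p$ splits in their field of complex multiplication, because $\Pi\otimes\Q_p$ is hyperbolic.

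\emph{Step 2: an integral model.} Surfaces of Picard number 20 have potential good reduction at $p\geq5$ \cite{M1}. The reduction is ordinary when $p$ splits \cite{It}. After flops, the polarizations extend to quasi-polarizations \cite[Section 4]{LM}. So, for a finite extension $K/\Q_p$, the pair $(X_s,Y_s)$ extends to an $\cO_K$-point of a product of two stacks of quasi-polarized K3 surfaces.

After enlarging $K$, lift this point to an affine \'etale chart $U$. Replace $M_K$ by a connected affine \'etale neighbourhood of $s$ which maps to $U$. This map is quasi-finite. Let $V$ be the normalization, in the function field of $M_K$, of the closure of its image. Then $V$ is finite over $U$ and flat of relative dimension $n$ over $\cO_K$. It contains $M_K$ as an open subset, and it carries smooth families $\cX$ and $\cY$. The point $s$ specializes to a closed point $s_0\in V$.

Let $\eta$ be the generic point of a component of the special fibre through $s_0$. The geometric fibres $X_\eta$ and $Y_\eta$ are ordinary and have Picard number at least $20-n$. The pair has $n$ moduli.

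\emph{Step 3: the pull-back of the $2$-form.} Let $A$ be the strict henselization of $V$ at $s_0$, which is a domain. Let $e$ generate $H^2_{\text{\'et}}(\cY_A,\Z_p)$. Over the preimage of $M_K$ in $\operatorname{Spec}A$, which is connected, $f^*e$ is a section of a local system. By (i) and (ii), the value of $e$ at $s$ is a primitive isotropic vector of $\Pi\otimes\Q_p$. So $f^*e$ is primitive at $s$, and hence everywhere.

Choose a ring $R$ as above which dominates $\cO_{V,\eta}$, such that $\operatorname{Spec}R\to V$ factors through $\operatorname{Spec}A$. Let $e_X$ generate $H^2_{\text{\'et}}(\cX_R,\Z_p)$. Denote by $\bar e$ and $\bar e_X$ the images in coherent cohomology. Let $\omega_X$ and $\omega_Y$ be generators of the relative $2$-forms over $R$. On the generic fibre write
$$f^*\bar e=c\,\bar e_X,\qquad f^*\omega_Y=u\,\omega_X .$$
By (ii), $f^*e=c\,e_X$. Since $f^*e$ is primitive, $c^{-1}\in R$. Taking cup products gives
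$$uc\,\langle\omega_X,\bar e_X\rangle=p\,\langle\omega_Y,\bar e\rangle ,$$
and $\langle\omega_X,\bar e_X\rangle$ is a unit by (i). Hence $u\in pR$.

\emph{Step 4: the specialization of $f$.} Let $w$ be an extension to the function field of $\cX_R$ of the valuation defined by the special fibre of $\cY_R$. If $w$ is not the valuation of the special fibre of $\cX_R$, its residue field is uniruled, by Abhyankar's lemma \cite{Ab}. Then $Y_\eta$ is uniruled, which is impossible for an ordinary K3 surface.

So $w$ is unique. Its ramification index is 1, because both special fibres are reduced. Its residue degree is therefore $p$. Thus $f$ specializes to an isogeny $X_\eta\dra Y_\eta$ of degree $p$. By Step 3 it kills the $2$-form, so it is inseparable. As its degree is prime, it is purely inseparable.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $p_0$ be as in Theorem B, and suppose that an isogeny of degree $p$ exists. Apply Proposition \ref{prop:red}, with $n=20-\rho\geq4$. By Proposition \ref{prop:ord} neither of the resulting surfaces is special. This contradicts Theorem B.
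\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{The case $\rho=17$}
Let $A$ be a very general principally polarized abelian surface. Its Kummer surface is generic of Picard number 17, and its discriminant is a power of 2. For every odd prime $p$, an isogeny $A'\to A$ of degree $p$ induces an isogeny $\mathrm{Km}(A')\dra\mathrm{Km}(A)$ of degree $p$. So the bound 16 cannot be raised.

\subsection{Non-generic surfaces}
The K3 surfaces $y^2=x^3+b(t)$ with $\deg b=12$ depend on 9 moduli, and the very general one has N\'eron--Severi lattice $U$. The ring $\Z[\zeta_3]$ acts on their fibres. So they have self-isogenies of every prime degree $p\equiv1\bmod3$. Thus the hypothesis that $Y$ is generic cannot be replaced by a condition on $\NS(Y)$ which allows the lattice $U$.

\subsection{Hodge embeddings which are not induced by isogenies}
For every prime $p$ there are embeddings $U(p)\subset U$ and $E_8(p)\subset E_8$. Put $T=U^{\oplus2}\oplus E_8^{\oplus2}$. We obtain embeddings of finite index
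$$T(p)\subset T,\qquad \bigl(T\oplus\langle-2d\rangle\bigr)(p)\subset T\oplus\langle-2dp\rangle .$$
The surjectivity of the period map and Theorem A give the following.

\begin{corollary}
Let $Y$ be a very general K3 surface of degree $2d$, or a very general elliptic K3 surface with a section. For every prime $p$ there are a K3 surface $X$ and a Hodge embedding $T_Y(p)\hookrightarrow T_X$. For $p\geq p_0$ no such embedding is the pull-back by a rational map.
\end{corollary}

\subsection{Symplectic automorphisms of order 3}
By \cite{GP}, a generic member of a $7$-dimensional family of K3 surfaces with a symplectic automorphism of order 3, or of their quotients, has Picard number 13. Its N\'eron--Severi lattice contains $\langle2d\rangle\oplus K_{12}$ or $\langle2d\rangle\oplus M_{\Z/3\Z}$ with index 1 or 3, where the second summands are $3$-elementary. So for $p\geq5$ the $p$-part of its discriminant group is cyclic, and Theorem A applies for all $d$.

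\begin{corollary}
No generic member of any of these families is the target of an isogeny of prime degree $p\geq p_0$.
\end{corollary}

The quotient maps of these families show that Theorem A fails for $p=3$. We know no counterexample with $p\geq5$.

\begin{thebibliography}{McQ}
\bibitem[Ab]{Ab} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. 78 (1956).
\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem[BSV]{BSV} S. Boissi\`ere, A. Sarti, D. C. Veniani, \emph{On prime degree isogenies between K3 surfaces}, Rend. Circ. Mat. Palermo 66 (2017).
\bibitem[Br]{Br} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.
\bibitem[Bu]{Bu} N. Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. 755 (2019).
\bibitem[CG]{CG} C. Camere, A. Garbagnati, \emph{On certain isogenies between K3 surfaces}, Trans. Amer. Math. Soc. 373 (2020).
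\bibitem[Ch]{Ch} X. Chen, \emph{Self rational maps of K3 surfaces}, arXiv:1008.1619.
\bibitem[DI]{DI} P. Deligne, with L. Illusie, \emph{Cristaux ordinaires et coordonn\'ees canoniques}, Lecture Notes in Math. 868, Springer, 1981.
\bibitem[Ek]{Ek} T. Ekedahl, \emph{Foliations and inseparable morphisms}, Proc. Sympos. Pure Math. 46, Part 2 (1987).
\bibitem[GP]{GP} A. Garbagnati, Y. Prieto Monta\~nez, \emph{Order 3 symplectic automorphisms on K3 surfaces}, arXiv preprint, 2021.
\bibitem[Gi]{Gi} J. Giraud, \emph{Forme normale d'une fonction sur une surface de caract\'eristique positive}, Bull. Soc. Math. France 111 (1983).
\bibitem[In]{In} H. Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proc. Int. Symp. on Algebraic Geometry, Kyoto, 1977.
\bibitem[It]{It} K. Ito, \emph{On the supersingular reduction of K3 surfaces with complex multiplication}, Int. Math. Res. Not. (2020).
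\bibitem[JS]{JS} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.
\bibitem[KK]{KK} I. Karzhemanov, G. Konovalov, \emph{Rational maps and K3 surfaces}, arXiv:1910.06655.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).
\bibitem[LM]{LM} C. Liedtke, Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. 154 (2018).
\bibitem[Ma]{Ma} S. Ma, \emph{On K3 surfaces which dominate Kummer surfaces}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem[M1]{M1} Y. Matsumoto, \emph{On good reduction of some K3 surfaces related to abelian surfaces}, Tohoku Math. J. 67 (2015).
\bibitem[M2]{M2} Y. Matsumoto, \emph{$\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$}, J. Algebraic Geom. 32 (2023).
\bibitem[Mau]{Mau} D. Maulik, \emph{Supersingular K3 surfaces for large primes}, Duke Math. J. 163 (2014).
\bibitem[McQ]{McQ} M. McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. 4 (2008).
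\bibitem[N1]{N1} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).
\bibitem[N2]{N2} V. V. Nikulin, \emph{On rational maps between K3 surfaces}, in: Constantin Carath\'eodory: an international tribute, World Scientific, 1991.
\bibitem[Po]{Po} Q. Posva, \emph{Resolution of $1$-foliations singularities on surfaces and threefolds}, arXiv:2405.05735.
\bibitem[RS]{RS} A. N. Rudakov, I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Math. USSR Izv. 10 (1976).
\bibitem[Sch]{Sch} P. Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012.
\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Unstable vector bundles and linear systems on surfaces in characteristic $p$}, Invent. Math. 106 (1991).
\bibitem[Wa]{Wa} J. Wahl, \emph{Vanishing theorems for resolutions of surface singularities}, Invent. Math. 31 (1975).
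\end{thebibliography}

\end{document}
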